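\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Elementary reduction for queer Lie superalgebras]
{An elementary proof of the reduction theorem for queer Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chen's theorem that every block of the BGG category for $\mf q(n)$ is equivalent to a block for a product of queer Lie superalgebras in which each factor has weights in $\Z\pm s$ for a single $s\in\C$. The proof rests on the PBW theorem and one rank-one identity involving complex powers of a root vector. It uses neither derived functors nor the center of the enveloping algebra.
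\end{abstract}

\keywords{Queer Lie superalgebra, BGG category, Enright functor, singular vector, parabolic induction}
\subjclass[2010]{Primary 17B10}

\maketitle

\section{Introduction}

\subsection{}
The characters of the finite-dimensional irreducible modules over the queer Lie superalgebra $\mf q(n)$ are known from the work of Penkov and Serganova \cite{PS} and of Brundan \cite{Br}. In the BGG category one must also deal with arbitrary complex highest weights. For $\mf{gl}(m|n)$, Cheng, Mazorchuk and Wang \cite{CMW} showed that every block is equivalent to an integral block of a Levi subalgebra. Chen \cite{Ch} found the corresponding reduction for $\mf q(n)$, and the purpose of this paper is to give an elementary proof of it.

Let $\mf g=\mf q(n)$. Write $\OO^{\mf g}_\la$ for the block of the BGG category that contains the irreducible module $L(\la)$ of highest weight $\la\in\C^n$ (see Section \ref{Categories}). For $s\in\C$ and $0\le\ell\le m$, put
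\[
\Lambda_{s^\ell}(m):=(s+\Z)^{\ell}\times(-s+\Z)^{m-\ell}\subset\C^m .
\]

\begin{thm}[{\cite[Theorem 1.1]{Ch}}]\label{Main}
For every $\la\in\C^n$ there are a Levi subalgebra $\mf l=\mf q(n_1)\times\cdots\times\mf q(n_k)\subseteq\mf g$, where $n_1+\cdots+n_k=n$, and a weight
\begin{equation}\label{Shape}
\mu\in\Lambda_{s_1^{\ell_1}}(n_1)\times\cdots\times\Lambda_{s_k^{\ell_k}}(n_k),
\qquad s_i\not\equiv\pm s_j \bmod\Z\ \text{ for } i\ne j,
\end{equation}
such that the blocks $\OO^{\mf g}_\la$ and $\OO^{\mf l}_\mu$ are equivalent.
\end{thm}

The theorem singles out three kinds of blocks, according as $s\in\Z$, $s\in\frac12+\Z$ or $s\notin\frac12\Z$. Brundan and Davidson study the last two in \cite{BD2} and \cite{BD1}, respectively. The paper \cite{Ch} also contains a separate result on parabolic blocks of atypicality one. That result was generalized in \cite{BD1} and is not treated here.

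\subsection{}
The proof in \cite{Ch} follows the plan of \cite{CMW}, as does ours: first sort the coordinates of $\la$ modulo $\Z$, and then show that parabolic induction is an equivalence. In \cite{Ch} the first step uses twisting functors, their adjoints and their derived functors \cite{AS}, together with results of \cite{CM} on twisted simple modules and twisted Verma modules. The second step uses the classification of the central characters of $\mf q(n)$, which comes from Sergeev's description of the center \cite{Se}, and ends by invoking an argument from \cite{CMW}.

We need none of these results, because one construction serves for both steps. Let $\alpha=\varepsilon_i-\varepsilon_{i+1}$ be a non-integral simple root, and let $f$ be an even root vector for $-\alpha$. Multiplying by a complex power of $f$ gives an equivalence that is visibly its own inverse, and this settles the first step. Now let $\bar e$ be the odd root vector for $\alpha$. On singular vectors $v$ of weight $\mu$, consider the operation
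\[
v\longmapsto v'=\bar e f^{a+1}v,\qquad a=\mu_i-\mu_{i+1}.
\]
It interchanges $\mu_i$ and $\mu_{i+1}$, and a two-line computation gives
\[
v''=(1-a^2)(\mu_i+\mu_{i+1})\,v .
\]
Group the coordinates into classes by congruence up to sign. The identity lets us move any class to the front without losing a singular vector. Since the weights of a highest weight module lie below its highest weight, the sum of the coordinates in each class is then forced to be the same for all its singular vectors. This is all the linkage that the second step requires, and a dimension count finishes the proof.

The equivalence in the first step is not new. It is the Enright functor \cite{En,De} in the non-integral form of Kashiwara and Tanisaki \cite[Section 2.4]{KT}; see also Mathieu \cite{Ma}. It is mentioned as an alternative for Lie algebras in \cite{CMW}, and it was extended to Lie superalgebras in \cite{IK} and \cite[Section 2]{GS}. We include a complete proof. In \cite{KT} the functor is applied to homomorphisms of Verma modules, and Gorelik and Grantcharov \cite{GG} use complex powers of $f$ to relate simple highest weight $\mf q(n)$-modules. For a positive integer $a$ the singular vector $v'$ is well known and appears in \cite{Ch}; see \cite[Lemma 2.39]{CW}. Complex exponents in formulas for singular vectors go back to \cite{MFF}. Our contribution is to use the identity for $v''$ in place of the center (Lemmas \ref{Reflect} and \ref{Linkage}), which makes the whole proof elementary.

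\subsection{}
Section \ref{Prelim} fixes notation. In Section \ref{Reduction} we construct the Enright functor, prove the linkage statement, treat parabolic induction, and deduce Theorem \ref{Main}.

\section{Preliminaries}\label{Prelim}

\subsection{The Lie superalgebra $\mf q(n)$}\label{Algebra}
The even and odd parts of $\mf g$ are two copies of the space of complex $n\times n$ matrices, with elements written $A$ and $\bar A$, respectively. The bracket is
\[
[A,B]=AB-BA,\qquad [A,\bar B]=\overline{AB-BA},\qquad [\bar A,\bar B]=AB+BA .
\]
Let $e_{ij}$ be the matrix units, and put $U=U(\mf g)$. The strictly lower triangular, diagonal and strictly upper triangular matrices of both parities give $\mf g=\mf n^-\oplus\mf h\oplus\mf n$, and we set $\mf b=\mf h\oplus\mf n$. We identify $\mf h_{\bar0}^*$ with $\C^n$ by the basis $\{\varepsilon_i\}$ dual to $\{e_{ii}\}$. We write $\mu\le\la$ if $\la-\mu$ is a sum of positive roots $\varepsilon_i-\varepsilon_j$, $i<j$.

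For a simple root $\alpha=\varepsilon_i-\varepsilon_{i+1}$, the reflection $s_\alpha$ interchanges the coordinates $i$ and $i+1$. Put $e=e_{i,i+1}$, $f=e_{i+1,i}$ and $h=e_{ii}-e_{i+1,i+1}$. In $U$ we have
\begin{equation}\label{Relations}
\begin{gathered}
{}[e,f]=h,\qquad [h,f]=-2f,\qquad [\bar e,f]=[e,\bar f]=\bar h,\qquad [\bar h,f]=-2\bar f,\\
[e,\bar e]=\bar e^{\,2}=0,\qquad [\bar e,\bar f]=\bar h^2=e_{ii}+e_{i+1,i+1}.
\end{gathered}
\end{equation}
Let $\mf m$ be the sum of the root spaces for the positive roots other than $\alpha$. Then $\mf n=\mf m\oplus\C e\oplus\C\bar e$, and $\mf m$ is normalized by $e,\bar e,f,\bar f$.

\subsection{The BGG category}\label{Categories}
All modules are $\Z_2$-graded and all morphisms are even. The parity change functor is denoted by $\Pi$. The category $\OO=\OO^{\mf g}$ consists of the finitely generated $\mf g$-modules on which $\mf h_{\bar0}$ acts semisimply and $\mf b$ acts locally finitely. A \emph{singular vector} is a nonzero homogeneous weight vector killed by $\mf n$. A \emph{highest weight module} is a module generated by a singular vector. If that vector has weight $\la$, then all weights of the module are $\le\la$. We use two standard consequences of the PBW theorem.
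\begin{enumerate}
\item[(O1)] Each $M\in\OO$ equals $U(\mf n^-)V$ for a finite-dimensional $\mf b$-submodule $V$. Hence its weight spaces are finite-dimensional, each vector is killed by $\mf n^r$ for large $r$, and each nonzero $\mf b$-submodule contains a singular vector.
\item[(O2)] The algebra $U$ is noetherian. Hence $\OO$ is closed under subquotients, and each of its objects has a finite filtration whose quotients are highest weight modules.
\end{enumerate}

For each $\la$ there is a simple module of highest weight $\la$, unique up to isomorphism and $\Pi$ \cite[Section 1.5.4]{CW}. Fix any choice $L(\la)$. The \emph{block} $\OO^{\mf g}_\la$ is the Serre subcategory generated by the simple modules in the connected component of $L(\la)$ in the Ext-quiver of $\OO$.

For a coset $\Gamma=(\Gamma_1,\dots,\Gamma_n)\in(\C/\Z)^n$, let $\OO(\Gamma)$ be the full subcategory of modules whose weights lie in $\Gamma$. Since the roots lie in $\Z^n$, we have $\OO=\bigoplus_\Gamma\OO(\Gamma)$. Thus $\OO^{\mf g}_\la$ is a block of $\OO(\la+\Z^n)$. All of this applies equally to a Levi subalgebra $\mf l$, for which we add a superscript $\mf l$.

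\section{Equivalences and Reduction of Blocks}\label{Reduction}

\subsection{Equivalence using complex powers}\label{Powers}
Fix a simple root $\alpha=\varepsilon_i-\varepsilon_{i+1}$ and keep the notation of Section \ref{Algebra}. The derivation $D(u)=[u,f]$ is locally nilpotent, so we can form the Ore localizations $U_f=U[f^{-1}]$ and $M_f=U_f\otimes_UM$. For $x\in\C$ and $u\in U_f$, consider the finite sum
\[
\theta_x(u)=\sum_{j\ge0}\binom xj f^{-j}D^j(u).
\]
It is polynomial in $x$, and it equals $f^{-x}uf^x$ for $x\in\Z_{\ge0}$. Hence, for all $x,y\in\C$, the map $\theta_x$ is an automorphism of $U_f$ and $\theta_x\theta_y=\theta_{x+y}$.

For a $U_f$-module $X$, let $f^xX$ be a copy of $X$ with elements $f^xm$ and action $u\,f^xm=f^x\theta_x(u)m$. By the above we may identify $f^y(f^xm)$ with $f^{x+y}m$ and give integer powers of $f$ their usual meaning. Thus $f^xX$ depends only on $x$ modulo $\Z$, and $f^{-x}(f^xX)=X$. Multiplication by $f^x$ lowers weights by $x\alpha$, and \eqref{Relations} gives
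\begin{align}
e f^x&=f^xe+xf^{x-1}(h+1-x),\label{Even}\\
\bar e f^x&=f^x\bar e+xf^{x-2}\bigl(f\bar h-(x-1)\bar f\,\bigr).\label{Odd}
\end{align}
Since $D$ preserves the subspace $\mf m^r\subset U$, we also have
\begin{equation}\label{Nil}
\mf m^r m=0\quad\Longrightarrow\quad \mf m^r f^xm=0 .
\end{equation}

Let $X^{\nil}$ be the set of vectors of $X$ killed by a power of $e$. It is a $\mf g$-submodule because $\ad e$ is nilpotent on $\mf g$. Suppose now that $\Gamma_i\ne\Gamma_{i+1}$, and choose $c\in\Gamma_i-\Gamma_{i+1}$, so that $c\notin\Z$. The \emph{Enright functor} is defined on $\OO(\Gamma)$ by
\[
E_\alpha M:=(f^cM_f)^{\nil}.
\]
On $\OO(s_\alpha\Gamma)$ the same definition applies, with $-c$ in place of $c$.

\begin{thm}[cf.~\cite{KT,GS}]\label{Enright}
Suppose that $\Gamma_i\ne\Gamma_{i+1}$.
\begin{enumerate}
\item The functor $E_\alpha$ is an equivalence $\OO(\Gamma)\to\OO(s_\alpha\Gamma)$, with inverse $E_\alpha$.
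\item Let $M\in\OO(\Gamma)$. If finitely many homogeneous vectors of $E_\alpha M$ generate $f^cM_f$ over $U_f$, then they generate $E_\alpha M$ over $U$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M\in\OO(\Gamma)$, and choose a basis $B$ of $\ker e\subseteq M$ consisting of weight vectors. For $v\in B$ write $hv=a_vv$, where $a_v\in c+\Z$. By \eqref{Even},
\begin{equation}\label{String}
ef^xv=x(a_v+1-x)f^{x-1}v .
\end{equation}
For integers $x>0$ this holds already in $M$, and the coefficient is nonzero. So $e^jf^j$ acts invertibly on $\ker e$ for each $j\ge0$. Therefore $f^j$ maps $\ker e$ isomorphically onto a complement of $\ker e^j$ in $\ker e^{j+1}$. As $e$ is locally nilpotent, the vectors $f^jv$, with $v\in B$ and $j\ge0$, form a basis of $M$.

It follows that the vectors $f^xv$ form a basis of $M_f$ when $x$ runs over $\Z$, and a basis of $f^cM_f$ when $x$ runs over $c+\Z$. The coefficient in \eqref{String} vanishes only at $x=0$ in the first case, and only at $x=a_v+1$ in the second. Hence
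\begin{equation}\label{Recover}
(M_f)^{\nil}=M,\qquad E_\alpha M=\bigoplus_{v\in B}\C[f]\,f^{a_v+1}v .
\end{equation}
In particular, $(E_\alpha M)_f=f^cM_f$.

The weights of $E_\alpha M$ lie in $\Gamma-c\alpha=s_\alpha\Gamma$. Each of $\mf h$, $e$ and $\bar e$ acts locally finitely on it, and so does $\mf m$ by \eqref{Nil}. By the PBW theorem, so does $\mf b$. Thus vectors as in (2) generate a submodule $N\subseteq E_\alpha M$ that belongs to $\OO(s_\alpha\Gamma)$ and satisfies $N_f=f^cM_f$. The first equality in \eqref{Recover}, applied to $N$, gives $N=(N_f)^{\nil}=E_\alpha M$. This proves (2).

Let $m_1,\dots,m_r$ be homogeneous generators of $M$. For a large integer $j$, the vectors $f^{c+j}m_1,\dots,f^{c+j}m_r$ lie in $E_\alpha M$, and they generate it by (2). So $E_\alpha M\in\OO(s_\alpha\Gamma)$. Finally,
\[
E_\alpha E_\alpha M=(f^{-c}f^cM_f)^{\nil}=(M_f)^{\nil}=M
\]
naturally in $M$, and the same holds on $\OO(s_\alpha\Gamma)$. This proves (1).
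\end{proof}

\subsection{Singular vectors and linkage}
The following lemma contains the identity announced in the introduction.

\begin{lem}\label{Reflect}
Suppose that $\Gamma_i\ne\Gamma_{i+1}$, and let $M\in\OO(\Gamma)$. Let $v\in M$ be a singular vector of weight $\mu$ with $\mu_i+\mu_{i+1}\ne0$, and put $a=\mu_i-\mu_{i+1}$. Then $v'=\bar ef^{a+1}v$ is a singular vector of weight $s_\alpha\mu$ in $E_\alpha M$. If $v$ generates $M$, then $v'$ generates $E_\alpha M$.
\end{lem}

\begin{proof}
By \eqref{Even} and \eqref{Nil}, the vector $f^{a+1}v$ is killed by $e$ and by $\mf m$. Since $[e,\bar e]=\bar e^{\,2}=0$ and $[\mf m,\bar e]\subseteq\mf m$, the vector $v'$ is killed by $\mf n$. It therefore lies in $E_\alpha M$, and its weight is $\mu-a\alpha=s_\alpha\mu$. By \eqref{Odd},
\begin{equation}\label{Explicit}
v'=(a+1)f^{a-1}(f\bar h-a\bar f\,)v .
\end{equation}
As $\bar e$ kills both $v$ and $\bar hv$, the relations \eqref{Relations} give
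\begin{equation}\label{Key}
\bar ef^{1-a}v'=(a+1)\bigl(\bar h^2-a[\bar e,\bar f]\bigr)v=(1-a^2)(\mu_i+\mu_{i+1})\,v .
\end{equation}
The scalar is nonzero because $a\notin\Z$. Hence $v'\ne0$. Moreover, $f^{1-a}v'$ and $v$ generate the same $U_f$-submodule of $M_f$. So if $v$ generates $M$, then $v'$ generates $f^cM_f$ over $U_f$, and Theorem \ref{Enright}(2) applies.
\end{proof}

Given any $\Gamma$, partition $\{1,\dots,n\}$ into \emph{classes}, with $i$ and $j$ in the same class when $\Gamma_i=\pm\Gamma_j$. For a class $I$, put $|\mu|_I=\sum_{i\in I}\mu_i$.

\begin{lem}\label{Linkage}
Suppose that $M\in\OO(\Gamma)$ is generated by a singular vector of weight $\la$ and contains a singular vector of weight $\mu$. Then $|\mu|_I=|\la|_I$ for every class $I$.
\end{lem}

\begin{proof}
If $i$ and $i+1$ lie in different classes, then Lemma \ref{Reflect} applies to both singular vectors. In that case $(E_\alpha M,s_\alpha\la,s_\alpha\mu)$ again satisfies the hypothesis, for the coset $s_\alpha\Gamma$.

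Fix a class $I$. Move its members to the first $|I|$ positions by adjacent transpositions, each of which exchanges a member with a non-member, and let $w$ be the resulting permutation. We obtain a module of highest weight $w\la$ in which $w\mu$ is a weight. Thus $w\mu\le w\la$, so the first $|I|$ coordinates of $w(\la-\mu)$ have a non-negative sum. That is, $|\la-\mu|_I\ge0$. This holds for every class $I$. Since $\la-\mu$ is a sum of roots, these numbers add up to $0$, and so they all vanish.
\end{proof}

\subsection{Equivalence using parabolic induction}
Suppose that the classes of $\Gamma$ are consecutive intervals $I_1,\dots,I_k$, of sizes $n_1,\dots,n_k$. The corresponding block triangular decomposition is $\mf g=\mf u^-\oplus\mf l\oplus\mf u$, where $\mf l=\mf q(n_1)\times\cdots\times\mf q(n_k)$ and $\mf u\subseteq\mf n$. For an $\mf l$-module $N$, let $\mf u$ act by zero and put
\[
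\Ind N=U\otimes_{U(\mf l+\mf u)}N=U(\mf u^-)\otimes N .
\]
This defines an exact functor $\OO^{\mf l}(\Gamma)\to\OO(\Gamma)$. We write $M^{\mf u}$ for the space of vectors in $M$ killed by $\mf u$.

\begin{thm}\label{Induction}
If the classes of $\Gamma$ are intervals, then $\Ind:\OO^{\mf l}(\Gamma)\to\OO(\Gamma)$ is an equivalence, with inverse $M\mapsto M^{\mf u}$.
\end{thm}

\begin{proof}
Give a vector of weight $\mu\in\Gamma$ the \emph{degree} $-\sum_j j\,|\mu|_{I_j}$. Any two degrees differ by an integer, so they can be compared. The action of $\mf l$ preserves degrees, that of $\mf u$ raises them, and that of $\mf u^-$ lowers them. We first show that
\begin{equation}\label{Invariants}
(\Ind N)^{\mf u}=N\qquad\text{for all }N\in\OO^{\mf l}(\Gamma).
\end{equation}
If $N$ is a highest weight module, then so is $\Ind N$, and $N$ is its component of top degree. The component of $(\Ind N)^{\mf u}$ in any given degree is a $\mf b$-submodule, so it contains a singular vector unless it is zero. By Lemma \ref{Linkage}, all singular vectors have top degree. This proves \eqref{Invariants} for highest weight modules. Since $\Ind$ is exact and $(-)^{\mf u}$ is left exact, \eqref{Invariants} passes to extensions, and it follows in general by (O2). Frobenius reciprocity now gives $\Hom_{\mf g}(\Ind N',\Ind N)=\Hom_{\mf l}(N',N)$, so $\Ind$ is fully faithful.

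It remains to show that every nonzero $M\in\OO(\Gamma)$ is induced. We use the familiar comparison of induction with coinduction, written as a dimension count. By (O1), the module $M=U(\mf n^-)V$ has a nonzero component $N$ of top degree, and $N$ is generated over $\mf l$ by $V\cap N$. Thus $N\in\OO^{\mf l}(\Gamma)$ and $\mf uN=0$. Let $\pr:M\to N$ be the projection along the lower degrees, and let $M'$ be the largest $\mf g$-submodule of $\ker\pr$. Consider the composite
\[
\phi:\Ind N\longrightarrow M\longrightarrow M/M' .
\]
Its kernel meets $N$ trivially, so it contains no singular vector by \eqref{Invariants}. Hence $\phi$ is injective.

Now $U=U(\mf u^-+\mf l)U(\mf u)$, and $\ker\pr$ is stable under $\mf u^-+\mf l$. So a vector $m\in M_\mu$ lies in $M'$ if and only if the map $U(\mf u)\to N$, $u\mapsto\pr(um)$, is zero. This map sends $U(\mf u)_\beta$ to $N_{\mu+\beta}$. Since $\dim U(\mf u)_\beta=\dim U(\mf u^-)_{-\beta}$, we get
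\[
\dim(M/M')_\mu\le\sum_\beta\dim U(\mf u)_\beta\cdot\dim N_{\mu+\beta}=\dim(\Ind N)_\mu<\infty .
\]
Therefore $\phi$ is an isomorphism, and $M\cong\Ind N\oplus M'$. If $M'\ne0$, we repeat the argument with $M'$. The process stops because $M$ is noetherian, and so $M$ is induced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\Gamma=\la+\Z^n$, and choose coordinates $s_1,\dots,s_k$ of $\la$, one from each class. Sort the entries of $\Gamma$ into the order $s_1,-s_1,\dots,s_k,-s_k$ modulo $\Z$, where $-s_j$ is omitted if $2s_j\in\Z$. This can be done by adjacent transpositions that exchange only unequal entries. The sorted coset $w\Gamma$ is a product of the form \eqref{Shape}, and its classes are intervals. Theorems \ref{Enright} and \ref{Induction} give equivalences
\[
\OO(\Gamma)\simeq\OO(w\Gamma)\simeq\OO^{\mf l}(w\Gamma).
\]
The image of $L(\la)$ is simple. After composing with $\Pi$ if necessary, we may assume that it is $L^{\mf l}(\mu)$ for some $\mu\in w\Gamma$. An equivalence of abelian categories preserves simple objects and extensions, so it restricts to an equivalence $\OO^{\mf g}_\la\simeq\OO^{\mf l}_\mu$.
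\end{proof}

\begin{rem}\label{Star}
The proof also determines $\mu$. Induction preserves highest weights, so it suffices to find the highest weight of $E_\alpha L(\nu)$ when $a=\nu_i-\nu_{i+1}\notin\Z$. If $\nu_i+\nu_{i+1}\ne0$, it is $s_\alpha\nu$ by Lemma \ref{Reflect}. Suppose that $\nu_i+\nu_{i+1}=0$, and let $v\in L(\nu)$ be singular. By \eqref{Relations}, the vector $(f\bar h-a\bar f\,)v$ is killed by $\mf n$. It has weight $\nu-\alpha$, so it is zero. Then $v'=0$ by \eqref{Explicit}, and $f^{a+1}v$ is itself singular, of weight $s_\alpha\nu-\alpha$. This recovers the star action of \cite{GG,CM}.
\end{rem}

\begin{example}
Let $\la=(-\frac13,0,\frac13)$. By Remark \ref{Star}, the functor $E_{\varepsilon_2-\varepsilon_3}$ changes the highest weight to $(-\frac13,\frac13,0)$, and $E_{\varepsilon_1-\varepsilon_2}$ then changes it to $\mu=(-\frac23,\frac23,0)$. Thus $\OO^{\mf q(3)}_\la\simeq\OO^{\mf q(2)\times\mf q(1)}_\mu$.
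\end{example}

\end{document}
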